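\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{clm}[equation]{Claim}

\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{\uppercase{#1}}}}
\newcommand{\cg}{\mathrm{Cg}}

\begin{document}

\title{Is every idempotent abelian algebra quasi-affine?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 08A05; Secondary: 08A30, 08A40}
\keywords{abelian algebra, abelian tolerance, idempotent algebra,
quasi-affine algebra, linear commutator, mode}

\begin{abstract}
Yes, with no Maltsev condition and no finiteness assumption.
More generally, a connected tolerance of an idempotent algebra is
abelian exactly when some homomorphism to a quasi-affine algebra
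separates all of its nontrivial pairs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The 1998 paper \cite{KS} of Kearnes and Szendrei gives a very general
reason for an abelian algebra to be \emph{quasi-affine}, that is,
embeddable in a polynomial reduct of a module.
\medskip

\noindent
{\bf Corollary 4.5 of \cite{KS} (in part).}
In a variety with a Taylor term, every abelian algebra is quasi-affine.
\medskip

Earlier theorems of this kind concern congruence modular varieties
\cite{herrmann} and finite simple algebras \cite{HM}. Some hypothesis
is necessary, since Quackenbush \cite{quack} showed that an abelian
algebra need not be quasi-affine.

It has been asked whether idempotence alone is a sufficient hypothesis
(see \cite{stan,JPSZ}). Outside the range of \cite{KS}, positive
answers are known for simple algebras \cite{simple}, for cancellative
modes \cite{qa,modes}, for differential modes \cite{stan}, and for
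quandles \cite{JPSZ}. To our knowledge the general question has
remained open, as has its restriction to modes, which is the problem
studied in \cite{stan}.

Our approach has a parallel in a recent theorem of Kearnes and Kiss.
\medskip

\noindent
{\bf Theorem 3.1 of \cite{KK} (in part).}
For a variety with a Taylor term, each of these conditions implies the
others.
\begin{enumerate}
\item The variety has a weak difference term.
\item Its abelian tolerances are transitive.
\item Its abelian tolerances generate abelian congruences.
\end{enumerate}
\medskip

To get from the first condition to the second, Kearnes and Kiss pass
to the idempotent reduct, where the blocks of an abelian tolerance
become abelian algebras. They then use the weak difference term to
splice two adjacent pairs of the tolerance into one. One step in our answer
resembles this splicing, and we use their passage to blocks to carry
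the answer over to algebras that are not idempotent. No weak
difference term is available to us, but an operation with a
similar role can be built out of any idempotent term.

The result is Theorem~\ref{main}, and the answer to the question is
Corollary~\ref{main_cor}. Section~\ref{consequences} lists
applications, and Section~\ref{after} shows that two natural
strengthenings are false.

\section{What is the obstruction?}\label{obstruction}

In this section we reduce the question to a statement about a free
abelian group. The reduction is due to Quackenbush \cite{quack}, and
it underlies the linear commutator of \cite{KS}. We include proofs
because they are short and because we need the explicit module later.

An algebra $\m a$ is \emph{idempotent} if $t(x,\ldots,x)=x$ for every
term operation $t$. It is quasi-affine if it embeds in an algebra
whose universe is a module and whose basic operations have the form
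$r_1x_1+\cdots+r_nx_n+m$.

A \emph{tolerance} is a reflexive, symmetric, compatible binary
relation. We write $0$ and $1$ for the least and the largest
tolerance, and $\wec{a}\mathrel{T}\wec{b}$ for tuples that are
$T$-related in each coordinate. The congruence $\cg(T)$ generated by a
tolerance $T$ is its transitive closure. Call $T$ \emph{connected} if
$\cg(T)=1$. In that case any two tuples of the same length are joined
by a finite chain of $T$-related tuples.

A \emph{$T,T$-matrix} is a matrix
\begin{equation}\label{matrix}
\begin{bmatrix} p&q\\ r&s\end{bmatrix}
=
\begin{bmatrix}
t(\wec{a},\wec{u})&t(\wec{a},\wec{v})\\
t(\wec{b},\wec{u})&t(\wec{b},\wec{v})
\end{bmatrix},
\end{equation}
where $t$ is a term operation, $\wec{a}\mathrel{T}\wec{b}$ and
$\wec{u}\mathrel{T}\wec{v}$. By adding dummy variables we may take
both tuples of variables to be nonempty. Allowing $t$ to be a
polynomial yields no new matrices, since $T$ is reflexive. The
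\emph{rows} $(p,q)$, $(r,s)$ and the \emph{columns} $(p,r)$, $(q,s)$
belong to $T$. The set of $T,T$-matrices is closed under
transposition, under interchanging the columns, and under applying a
unary polynomial to all four entries.

The tolerance $T$ is \emph{abelian} if $p=q$ implies $r=s$ in every
$T,T$-matrix, and $\m a$ is abelian if $1$ is. The least congruence
with an abelian quotient is denoted $[1,1]$. Quasi-affine algebras are
abelian, because their matrices satisfy $p-q=r-s$.

Suppose that $T$ is abelian and connected. By moving from $\wec{a}$ to
$\wec{b}$ along a chain of $T$-related tuples we get the following
form of the term condition (cf.\ \cite[Theorem~2.19~(2)]{shape}). For
every polynomial $h$, for \emph{arbitrary} tuples $\wec{a},\wec{b}$,
and for $\wec{u}\mathrel{T}\wec{v}$,
\begin{equation}\tag{TC}\label{TC}
h(\wec{a},\wec{u})=h(\wec{a},\wec{v})
\quad\Longrightarrow\quad
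h(\wec{b},\wec{u})=h(\wec{b},\wec{v}).
\end{equation}
We refer to the entries of $\wec{a}$ and $\wec{b}$ as the
\emph{parameters}. The requirement $\wec{u}\mathrel{T}\wec{v}$ cannot
be removed in the same way. This is the asymmetry at issue in
\cite{KK}, and it has to be respected in each use of \eqref{TC}.

Let $\mathbb ZA$ be the free abelian group with basis $A$. The
\emph{alternating sum} of the matrix \eqref{matrix} is
$p-q-r+s\in\mathbb ZA$. Transposition preserves it, and interchanging
the columns changes its sign. Hence the finite sums of alternating
sums of $T,T$-matrices form a subgroup $N(T)$ of $\mathbb ZA$. Put
\[
\lambda=\{(c,d)\in A^2 : c-d\in N(1)\}.
\]
This is the linear commutator of $1$ with itself, and it is the
obstruction to being quasi-affine.

\begin{thm}[cf.\ \cite{quack,KS}]\label{linear}
Let $\m a$ be an idempotent algebra.
\begin{enumerate}
\item[(1)] There are a ring $R$, an $R$-module $M$ and a map
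$\varphi\colon A\to M$ with kernel $\lambda$ such that each term
operation $t$ satisfies
\[
\varphi(t(a_1,\ldots,a_n))=r_1\varphi(a_1)+\cdots+r_n\varphi(a_n)
\]
for some $r_i\in R$ with $r_1+\cdots+r_n=1$. In particular, $\lambda$
is a congruence and $\m a/\lambda$ is quasi-affine.
\item[(2)] The kernel of any homomorphism from $\m a$ to a
quasi-affine algebra contains $\lambda$.
\item[(3)] If $T$ is a connected tolerance, then $N(T)=N(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $o\in A$. Let $\varphi(a)$ be the coset of $a-o$ in
$\mathbb ZA/N(1)$, and let $M$ be the subgroup generated by
$\varphi(A)$. The kernel of $\varphi$ is $\lambda$. For a term
operation $t$ put $t_i(x)=t(o,\ldots,o,x,o,\ldots,o)$, with $x$ in the
$i$th place. The additive extension of $t_i$ to $\mathbb ZA$ maps
$N(1)$ into itself, and $t_i(o)=o$. So there is an endomorphism $r_i$
of $M$ with $r_i\varphi(a)=\varphi(t_i(a))$ for all $a$. Let $R$ be
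the ring generated by these endomorphisms, for all $t$ and $i$. The
$1,1$-matrix
\[
\begin{bmatrix}
t(a_1,\ldots,a_{i-1},a_i,o,\ldots,o)&t(a_1,\ldots,a_{i-1},o,o,\ldots,o)\\
t_i(a_i)&o
\end{bmatrix}
\]
shows that the $\varphi$-images of its top entries differ by
$r_i\varphi(a_i)$. Summing over $i$ gives the formula in Item~(1).
Taking all $a_i$ equal shows that $\sum r_i$ fixes every generator of
$M$, so $\sum r_i=1$.

For Item~(2), regard the homomorphism as a map into a module and
extend it additively to $\mathbb ZA$. The extension sends every
alternating sum to zero.

For Item~(3), take a $1,1$-matrix as in \eqref{matrix}. Choose chains
$\wec{a}=\wec{a}_0,\ldots,\wec{a}_k=\wec{b}$ and
$\wec{u}=\wec{u}_0,\ldots,\wec{u}_l=\wec{v}$ in which consecutive
tuples are $T$-related. The alternating sum of the matrix equals
\[
\sum_{i<k}\sum_{j<l}
\big(t(\wec{a}_i,\wec{u}_j)-t(\wec{a}_i,\wec{u}_{j+1})
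-t(\wec{a}_{i+1},\wec{u}_j)+t(\wec{a}_{i+1},\wec{u}_{j+1})\big),
\]
which lies in $N(T)$. The inclusion $N(T)\subseteq N(1)$ is trivial.
\end{proof}

\section{The Main Theorem}\label{mainsec}

Write $\mathscr A$, $\mathscr Q$, $\mathscr T$ and $\mathscr I$ for
the properties ``abelian'', ``quasi-affine'', ``has a Taylor term''
and ``idempotent'' of an algebra. We have seen that
$\mathscr Q\Rightarrow\mathscr A$, that
$\mathscr A\not\Rightarrow\mathscr Q$, and that
$\mathscr T\Rightarrow(\mathscr A\Leftrightarrow\mathscr Q)$. The case
$T=1$ of the next theorem is
$\mathscr I\Rightarrow(\mathscr A\Leftrightarrow\mathscr Q)$.

Here is the idea. In an abelian algebra with a weak difference term
$w$, the polynomial $w(x,p,q)$ is a translation that moves $p$ to $q$
and $r$ to $s$ in \eqref{matrix}. Such translations can be composed
along a chain of pairs. In our setting there may be no translations,
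so we look for two polynomials $h_0,h_1$ with $h_0(p)=h_1(q)$ and
$h_0(r)=h_1(s)$, and let the formal quotient $h_1^{-1}h_0$ play that
role. These polynomials need not be injective. However, if we may
choose between the rows and the columns of the matrix, then they can
be made to keep one prescribed pair of elements apart, and that is
enough.

\begin{thm}\label{main}
Let $T$ be a connected tolerance of an idempotent algebra $\m a$. The
following conditions are equivalent.
\begin{enumerate}
\item[(1)] $T$ is abelian.
\item[(2)] $T\cap\lambda=0$.
\item[(3)] There is a homomorphism $\varphi$ from $\m a$ to a
quasi-affine algebra such that $T\cap\ker\varphi=0$.
\item[(4)] $T\cap[1,1]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{linear}~(1) gives (2)$\Rightarrow$(3). If Item~(3) holds,
then $\m a/\ker\varphi$ is abelian, so $[1,1]\leq\ker\varphi$ and
Item~(4) follows. If Item~(4) holds and $p=q$ in a $T,T$-matrix, then
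$(r,s)\in T\cap[1,1]=0$, which proves Item~(1).

It remains to prove (1)$\Rightarrow$(2). Assume from now on that $T$
is abelian, so that \eqref{TC} is available. Write $\hat x$ for a
constant tuple $(x,\ldots,x)$ of the appropriate length. Given a term
operation $t(\wec{x},\wec{y})$, define
\[
x*z=t(\hat x,\hat z),
\qquad
H(x,\wec{y},z)=t(\hat x,\wec{y})*(x*z).
\]
The operation $H$ is our substitute for a weak difference term.
Idempotence yields
\begin{equation}\label{Hids}
H(x,\hat z,z)=x*z,
\qquad
H(z,\wec{y},z)=t(\hat z,\wec{y})*z.
\end{equation}

\begin{clm}\label{exchange}
If $\wec{u}\mathrel{T}\wec{v}$, then for every tuple $\wec{a}$ and
every $e\in A$,
\[
H(t(\wec{a},\wec{u}),\wec{v},e)=H(t(\wec{a},\wec{v}),\wec{u},e).
\]
\end{clm}

\cproof
We use the term condition as in the well-known proof that an
idempotent abelian groupoid is medial. Put
\[
G(\wec{x},\wec{y},\wec{y}',z)=H(t(\wec{x},\wec{y}),\wec{y}',z).
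\]
By \eqref{Hids}, for every element $v$ and every tuple $\wec{w}$,
\begin{equation}\label{Gids}
G(\hat v,\wec{w},\hat v,v)=t(\hat v,\wec{w})*v
=G(\hat v,\hat v,\wec{w},v).
\end{equation}
Fix a coordinate $k$ of $\wec{y}$. Take $v=v_k$, and let $\wec{w}$
have $u_k$ in coordinate $k$ and $v_k$ elsewhere. On the left side of
\eqref{Gids} the variables $(y_k,y'_k)$ have the value $(u_k,v_k)$,
and on the right side they have the $T$-related value $(v_k,u_k)$. All
other variables have the value $v_k$ on both sides. Treat these other
variables as parameters. By \eqref{TC}, changing $(y_k,y'_k)$ from
$(u_k,v_k)$ to $(v_k,u_k)$ does not affect the value of $G$, whatever
the values of the other variables may be. Making this change for each
$k$ in turn gives
$G(\wec{a},\wec{u},\wec{v},e)=G(\wec{a},\wec{v},\wec{u},e)$.
\cqed

\begin{clm}\label{one}
Let $(c,d)\in T$ with $c\neq d$, and let
$\left[\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right]$ be a
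$T,T$-matrix. There are a polynomial $h(x,\wec{y})$ and tuples
$\wec{w}^0\mathrel{T}\wec{w}^1$ such that the maps
$h_i(x)=h(x,\wec{w}^i)$ satisfy $h_0(c)\neq h_0(d)$ and at least one
of the following.
\begin{enumerate}
\item[(i)] $h_0(p)=h_1(q)$ and $h_0(r)=h_1(s)$.
\item[(ii)] $h_0(p)=h_1(r)$ and $h_0(q)=h_1(s)$.
\end{enumerate}
\end{clm}

\cproof
Write the matrix as in \eqref{matrix}. Since $c*c\neq d*d$, either
$c*c\neq d*c$ or $d*c\neq d*d$. Interchanging the two tuples of
variables of $t$ transposes the matrix, which interchanges (i) and
(ii), and it replaces $*$ by the opposite operation. We may therefore
assume that $c*e\neq d*e$ for some $e\in A$.

Let $h(x,\wec{y})=H(x,\wec{y},e)$, $\wec{w}^0=\wec{v}$ and
$\wec{w}^1=\wec{u}$. Claim~\ref{exchange}, applied to $\wec{a}$ and to
$\wec{b}$, gives (i). If $h(c,\wec{v})=h(d,\wec{v})$, then, since
$(c,d)\in T$, we may use \eqref{TC} to change the parameters $\wec{v}$
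to $\hat e$. By \eqref{Hids} this gives $c*e=d*e$, contrary to the
choice of $e$.
\cqed

We must handle many matrices at once. A \emph{switchboard} with $n$
switches is a polynomial $S(x,\wec{y}_1,\ldots,\wec{y}_n)$ together
with tuples $\wec{w}_j^0\mathrel{T}\wec{w}_j^1$ for $1\leq j\leq n$.
Each \emph{state} $\varepsilon\in\{0,1\}^n$ determines a unary
polynomial
\[
S_\varepsilon(x)=
S(x,\wec{w}_1^{\varepsilon_1},\ldots,\wec{w}_n^{\varepsilon_n}).
\]
Say that switch $j$ \emph{carries} the pair $(p,q)$ if
$S_\varepsilon(p)=S_\eta(q)$ whenever $\varepsilon_j=0$, $\eta_j=1$,
and $\varepsilon$ and $\eta$ agree elsewhere. We need three instances
of \eqref{TC}.
\begin{enumerate}
\item[(a)] For any two states $\varepsilon$ and $\eta$, if
$S_\varepsilon$ and $S_\eta$ agree at one element, then
$S_\varepsilon=S_\eta$. (The parameter is $x$.)
\item[(b)] If $(c,d)\in T$ and $S_\varepsilon(c)\neq S_\varepsilon(d)$
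in one state, then this holds in every state. We then say that $S$
\emph{separates} $c$ and $d$. (The parameters are all the
$\wec{y}_i$.)
\item[(c)] If $(p,q)\in T$, and $S_\varepsilon(p)=S_\eta(q)$ for one
pair of states as in the definition of carrying, then switch $j$
carries $(p,q)$. (The parameters are the $\wec{y}_i$ with $i\neq j$.)
\end{enumerate}

\begin{clm}\label{many}
Let $(c,d)\in T$ with $c\neq d$, and let $\mu_1,\ldots,\mu_n$ be
$T,T$-matrices, not necessarily distinct. There is a switchboard with
$n$ switches that separates $c$ and $d$, in which each switch $j$
carries both rows of $\mu_j$ or carries both columns of $\mu_j$.
\end{clm}

\cproof
For $n=0$ take $S(x)=x$. Suppose that $S$ has been constructed for
$\mu_1,\ldots,\mu_{n-1}$, and let $f=S_{(0,\ldots,0)}$. Then $f(c)$
and $f(d)$ are distinct and $T$-related, and $f(\mu_n)$ is a
$T,T$-matrix. Apply Claim~\ref{one} to this pair and this matrix to
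obtain $h$ and tuples $\wec{w}_n^0\mathrel{T}\wec{w}_n^1$. Put
\[
S'(x,\wec{y}_1,\ldots,\wec{y}_n)
=h(S(x,\wec{y}_1,\ldots,\wec{y}_{n-1}),\wec{y}_n).
\]
Each of the first $n-1$ switches still carries the pairs it carried
before, since an equality survives the application of $h_0$ or of
$h_1$. Moreover $S'_{(0,\ldots,0,i)}(x)=h_i(f(x))$ for $i=0,1$. Hence
$S'$ separates $c$ and $d$ by (b), and switch $n$ carries both rows or
both columns of $\mu_n$ by (c).
\cqed

Now suppose, toward a contradiction, that $(c,d)\in T\cap\lambda$ and
$c\neq d$. By Theorem~\ref{linear}~(3) there are $T,T$-matrices
$\nu_i=\left[\begin{smallmatrix}p_i&q_i\\ r_i&s_i\end{smallmatrix}\right]$,
$1\leq i\leq k$, such that in $\mathbb ZA$
\begin{equation}\label{sum}
c-d=\sum_{i=1}^k\big((p_i-q_i)+(s_i-r_i)\big).
\end{equation}
Apply Claim~\ref{many} to the list of length $3k$ in which every
$\nu_i$ is entered three times, and let $S$ be the resulting
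switchboard. Of the three switches belonging to $\nu_i$, either two
carry both rows or two carry both columns. Transposing $\nu_i$ does
not affect its alternating sum, so we may assume that two of them, say
$j_i$ and $j'_i$, carry both $(p_i,q_i)$ and $(r_i,s_i)$.

Let $\varepsilon$ be the state in which every pair $(j_i,j'_i)$ is set
to $(0,1)$, and let $\varepsilon'$ be the state in which every such
pair is set to $(1,0)$. The remaining switches are set to $0$ in both.
We will show that
\begin{equation}\label{goal}
S_\varepsilon=S_{\varepsilon'}
\qquad\text{and}\qquad
S_\varepsilon(c)=S_{\varepsilon'}(d).
\end{equation}

For the first equality, fix $i$, fix any setting of the switches other
than $j_i$ and $j'_i$, and display only the settings of these two.
Both carry $(p_i,q_i)$, so
\[
S_{01}(q_i)=S_{00}(p_i)=S_{10}(q_i).
\]
Thus $S_{01}=S_{10}$ by (a). Using this for $i=1,\ldots,k$ in turn, we
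get $S_\varepsilon=S_{\varepsilon'}$.

For the second equality we read \eqref{sum} as a statement about a
graph, a device also used in \cite{KS}. Form the directed multigraph
on $A$ with the $2k$ edges
\[
p_i\longrightarrow q_i\ \text{ labeled } j_i,
\qquad
s_i\longrightarrow r_i\ \text{ labeled } j'_i.
\]
By \eqref{sum}, outdegree minus indegree is $1$ at $c$, is $-1$ at
$d$, and is $0$ at all other vertices. After an edge $d\to c$ is
added, all vertices are balanced, so the edges can be partitioned into
closed directed trails. Deleting the added edge leaves a partition of
the $2k$ edges into some closed trails and one trail from $c$ to $d$.

Start in state $\varepsilon$. Walk around each closed trail, and
finally along the trail from $c$ to $d$. On crossing an edge, flip the
switch that labels it. Different edges have different labels, so each
$j_i$ is flipped just once, from $0$ to $1$, and each $j'_i$ is
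flipped just once, from $1$ to $0$. The last state is therefore
$\varepsilon'$. If crossing an edge $x\to y$ changes the state from
$\eta$ to $\eta'$, then
\[
S_\eta(x)=S_{\eta'}(y),
\]
because $j_i$ carries $(p_i,q_i)$ and $j'_i$ carries $(r_i,s_i)$.
These equalities splice together along a trail. For a closed trail,
they show that the unary polynomials of the states before and after
the trail agree at its starting vertex, so these polynomials are equal
by (a). Hence the unary polynomial is still $S_\varepsilon$ when we
begin the last trail, and that trail gives
$S_\varepsilon(c)=S_{\varepsilon'}(d)$.

This proves \eqref{goal}. It follows that
$S_\varepsilon(c)=S_\varepsilon(d)$, although $S$ separates $c$ and
$d$. The contradiction proves Item~(2).
\end{proof}

When $T=1$, Item~(2) says that the map $\varphi$ of
Theorem~\ref{linear}~(1) is injective. This is the case we set out to
settle.

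\begin{cor}\label{main_cor}
Every idempotent abelian algebra is quasi-affine. It embeds in a
module in such a way that each of its operations takes the form
$r_1x_1+\cdots+r_nx_n$ with $r_1+\cdots+r_n=1$.
\end{cor}

\section{Consequences}\label{consequences}

In the first four items below, $\m a$ is idempotent, and $o$, $R$,
$M$ and $\varphi$ are as in the proof of Theorem~\ref{linear}.

\begin{enumerate}
\item (Commutators.)
The algebra $\m a/[1,1]$ is quasi-affine by Corollary~\ref{main_cor},
so $\lambda\leq[1,1]$ by Theorem~\ref{linear}~(2). The reverse
inclusion holds because $\m a/\lambda$ is abelian. Thus
$[1,1]=\lambda$. In particular, if $\m a$ is abelian, then two
$1,1$-matrices that agree in three entries agree in the fourth, as one
sees by subtracting their alternating sums. That is, for idempotent
algebras the term condition implies the two-term condition.

\bigskip

\item (Finite algebras.)
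If $\m a$ is finite and abelian, then $M$ is a finitely generated
abelian group. So there is a positive integer $k$ such that $kM$
contains none of the finitely many nonzero elements
$\varphi(a)-\varphi(b)$. Since $kM$ is a submodule, $\m a$ embeds in a
reduct of the finite module $M/kM$.

\bigskip

\item (Modes.)
A \emph{mode} is an idempotent algebra in which every term operation
is a homomorphism $\m a^n\to\m a$. In a mode, each map
$t_i(x)=t(o,\ldots,x,\ldots,o)$ is an endomorphism that fixes $o$, so
it commutes with every other map of this form. Hence $R$ is
commutative. By Corollary~\ref{main_cor}, every abelian mode embeds in
a reduct of a module over a commutative ring. This solves the problem
of \cite{stan}.

\bigskip

\item (Identities.)
Fix a signature without constants. Let $R_0$ be the ring with
generators $r_{f,1},\ldots,r_{f,n}$ for each $n$-ary symbol $f$,
subject to $\sum_i r_{f,i}=1$. It is the free ring on the $r_{f,i}$
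with $i>1$. Interpreting $f$ as $\sum_i r_{f,i}x_i$ turns each term
into a linear form over $R_0$, and it turns each $R_0$-module into an
idempotent abelian algebra. By Corollary~\ref{main_cor}, every
idempotent abelian algebra of this signature embeds in one of these.
So an identity holds in all idempotent abelian algebras if its two
sides have the same linear form. Otherwise it fails in the module
$R_0$.

\bigskip

\item (Abelian tolerances of arbitrary algebras.)
Let $\m a$ be any algebra, let $T$ be an abelian tolerance of $\m a$,
and let $C$ be a class of $\cg(T)$. A polynomial $f$ of $\m a$ with
$f(c,\ldots,c)=c$ for all $c\in C$ preserves $C$. Let $\m c$ be the
idempotent algebra on $C$ whose operations are the restrictions of all
such polynomials. Then $T|_C$ is a connected abelian tolerance of
$\m c$. Theorem~\ref{main} provides a homomorphism from $\m c$ to a
quasi-affine algebra that separates any two distinct $T$-related
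elements of $C$.

Now let $B\subseteq C$ be a \emph{$T$-block}, a maximal set with
$B^2\subseteq T$. As in \cite{KK}, $B$ is a subuniverse of $\m c$.
Indeed, for $f$ as above and $b,b_1,\ldots,b_n\in B$, the element
$f(b_1,\ldots,b_n)$ is $T$-related to $f(b,\ldots,b)=b$, so it lies in
$B$ by maximality. Thus every block in $C$ is a quasi-affine
subalgebra of $\m c$, and a single homomorphism embeds each of them in
the same module.
\end{enumerate}

\bigskip

\noindent
{\bf Summary.}
\begin{enumerate}
\item In an idempotent algebra, $[1,1]$ {\bf equals the linear
commutator} of $1$ with itself.
\item Finite idempotent abelian algebras embed in reducts of {\bf
finite modules}.
\item Abelian modes embed in reducts of modules over {\bf commutative
rings}.
\item The equational theory of the idempotent abelian algebras of a
finite signature is {\bf decidable}.
\item In any algebra, the {\bf blocks of an abelian tolerance are
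quasi-affine} under the idempotent polynomials.
\end{enumerate}

\section{Afterword}\label{after}

Two ways of strengthening Theorem~\ref{main} suggest themselves. One
is to ask that the homomorphism in Item~(3) be injective. This fails
because, as Kearnes and Kiss show in \cite{KK}, an abelian tolerance
can generate a nonabelian congruence even in the presence of a Taylor
term. We give an explicit instance.

The other is to drop connectedness, and to ask only that
$c-d\notin N(T)$ for distinct $T$-related elements $c$ and $d$. For
abelian congruences of algebras with a Taylor term this is true by
\cite{KS}. For idempotent algebras it is false.

\begin{thm}\label{limits}
Each of the following exists.
\begin{enumerate}
\item[(1)] An idempotent commutative groupoid that is not abelian, but
has a connected abelian tolerance.
\item[(2)] A finite idempotent algebra with an abelian congruence
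$\alpha$ and distinct $\alpha$-related elements whose difference lies
in $N(\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
For Item~(1), let $A$ be the real unit interval together with a new
element $0'$. Let $\pi\colon A\to\mathbb R$ send $0'$ to $0$ and fix
the other elements. Define $0'*0'=0'$, and $x*y=(\pi(x)+\pi(y))/2$ in
all other cases. This groupoid is idempotent and commutative, and
$\pi$ is a homomorphism to the quasi-affine algebra
$(\mathbb R;(x+y)/2)$. The groupoid is not abelian, since $0*0=0*0'$
while $0'*0\neq 0'*0'$.

Let $T=A^2\setminus\{(0,0'),(0',0)\}$. If $x*y=0'$ and $u*v=0$, then
$x=y=0'$ and at least one of $u,v$ is $0$, so $(x,u)\notin T$ or
$(y,v)\notin T$. Hence $T$ is a tolerance. It is connected, and it
meets $\ker\pi$ in the equality relation, so it is abelian by
Theorem~\ref{main}.

For Item~(2), let $A$ be the disjoint union of
\[
B_1=\{a_0,a_1\},\qquad B_2=\{b_0,b_1\},\qquad
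B_3=\{c_0,c_1,c_2,c_3,c_4\},
\]
and let $\alpha$ be the equivalence relation with these classes.
Define binary operations $f$ and $g$ on $B_1\times B_2$ by
\[
\big[f(a_i,b_j)\big]=\begin{bmatrix}c_0&c_1\\ c_2&c_3\end{bmatrix},
\qquad
\big[g(a_i,b_j)\big]=\begin{bmatrix}c_0&c_1\\ c_2&c_4\end{bmatrix},
\]
and put $f(x,y)=g(x,y)=x$ elsewhere. The algebra is idempotent and
$\alpha$ is a congruence. The alternating sums of the two displayed
$\alpha,\alpha$-matrices differ by $c_3-c_4$, so
$c_3-c_4\in N(\alpha)$.

To see that $\alpha$ is abelian, fix a product $P$ of $n$ classes of
$\alpha$. We show by induction that for each $n$-ary term $t$ there is
a set $I_t$ of coordinates such that two tuples in $P$ have the same
$t$-value exactly when they agree on $I_t$. This is clear for
variables. Let $t$ be $f(t_1,t_2)$ or $g(t_1,t_2)$. Each $t_i$ maps
$P$ into a single class. If these classes are $B_1$ and $B_2$, in that
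order, then $I_t=I_{t_1}\cup I_{t_2}$ works, because $f$ and $g$ are
injective on $B_1\times B_2$. Otherwise $I_t=I_{t_1}$ works.
Consequently, in an $\alpha,\alpha$-matrix \eqref{matrix}, each of the
equalities $p=q$ and $r=s$ says that $\wec{u}$ and $\wec{v}$ agree in
those of their coordinates that belong to $I_t$. So the two equalities
are equivalent.
\end{proof}

\end{document}
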